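\documentclass[10pt]{article}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\par\vspace{4mm}}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\MF}{\mathit{MF}}
\newcommand{\vit}{\mathit{vit}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Out}{\textsc{Out}}
\newcommand{\All}{\textsc{All}}

\begin{document}
\pagestyle{plain}

\title{How Hard is it to Compute Max Flow Vitality\\ in a Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
The vitality of an edge or a vertex of a network is the amount of $st$-max flow that is lost by deleting it. We compute the exact vitality of all edges and all vertices of a planar graph, directed or undirected, with arbitrary nonnegative capacities, in $O(n\log n)$ time and $O(n)$ space.

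We also prove that this time bound is optimal in the comparison-addition model, subtractions included, even for undirected graphs with polynomially bounded integer capacities. In the same model the max flow of an undirected planar graph takes $O(n\log\log n)$ time. Hence, in this model, vitality is strictly harder than max flow, which answers a question of Balzotti and Franciosa in the negative.

\vspace{2mm}

\section{Introduction}

The max flow between two vertices $s$ and $t$ of an $n$-vertex planar graph can be found in $O(n\log n)$ time if the graph is directed, by the algorithm of Borradaile and Klein~\cite{BK}, and in $O(n\log\log n)$ time if it is undirected, by the algorithm of Italiano \emph{et al.}~\cite{INSW}.

The question of how this value reacts to a failure goes back to Wollmer~\cite{Wollmer}. Let $\MF$ be the max flow value, and let $\MF_x$ be its value after deleting $x$, where $x$ is an edge or a vertex other than $s$ and $t$. The \emph{vitality} of $x$ is $\vit(x)=\MF-\MF_x$. In general graphs, $O(n)$ max flow computations give the vitality of all edges; see Ausiello \emph{et al.}~\cite{AFLR} for undirected graphs and Baswana and Bhanja~\cite{BB} for directed ones. Linear time suffices for all edges and vertices of a plane graph in which $s$ and $t$ share a face~\cite{AFLR}, and for all edges of an undirected planar graph with unit capacities~\cite{ABFLR}.

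For undirected planar graphs with general capacities, Balzotti and Franciosa obtained the following approximation. Here the capacity of a vertex is the total capacity of its edges.

\begin{theorem}[\cite{BF}]\label{th:BF}
Given an undirected planar graph with positive capacities and $c,\delta>0$, the vitalities of all edges of capacity at most $c$ can be approximated within additive error $\delta$ in $O(\frac{c}{\delta}n+n\log\log n)$ time, and those of all vertices of capacity at most $c$ in $O(\frac{c}{\delta}n+n\log n)$ time.
\end{theorem}

They asked whether the exact vitality of all edges can be computed as fast as the max flow value.

Two results on distances in planar digraphs are also close to our work. Karczmarz and Sankowski~\cite{KS} find a shortest cycle through every edge in $O(n\log^2 n\log\log n\cdot\alpha(n))$ time. Combined with our Section~\ref{sec:reduction}, their algorithm would give all vitalities within that bound. Najar and Zabokritskiy~\cite{NZ} recently solved the single source problem with negative lengths in $O(n\log n)$ time and $O(n\log n)$ space.

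\paragraph{Our contribution}
We work in the \emph{comparison-addition model} (see~\cite{PR}), with subtraction allowed: numbers derived from the capacities can only be compared, added and subtracted. The max flow algorithms of~\cite{BK,INSW} work in this model. Algorithms are deterministic. Input graphs have no loops or parallel edges, but opposite arcs are allowed.

Our first theorem removes the error, the capacity threshold and the restriction to undirected graphs from Theorem~\ref{th:BF}.

\begin{theorem}\label{th:upper}
Let $G$ be a directed or undirected planar graph with nonnegative capacities. The exact vitality of all edges and all vertices of $G$ can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

Our second theorem is a lower bound, which also applies to approximations.

\begin{theorem}\label{th:lower}
Let $n$ and $c$ be sufficiently large. Consider a comparison-addition algorithm that computes, within additive error $1$, the vitality of all edges of any undirected planar graph with at most $n$ vertices and integer capacities in $[1,c]$. It performs $\Omega(n\log\min\{n,c\})$ operations in the worst case. The same holds for the vitality of all vertices.
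\end{theorem}

So the complexity of both exact problems is $\Theta(n\log n)$ in this model, and the answer to the question of~\cite{BF} is negative there. Moreover, if $c/\delta\geq n^{\varepsilon}$ for a constant $\varepsilon>0$, then the approximation in Theorem~\ref{th:BF} is asymptotically as expensive as the exact solution.

\begin{remark}\label{rem:limits}
Theorem~\ref{th:lower} does not cover algorithms that multiply capacities or inspect their bits. Also, when $c/\delta=o(\log n)$, the approximate edge algorithm of Theorem~\ref{th:BF} remains faster than our exact one.
\end{remark}

\paragraph{Small integer case}
Theorem~\ref{th:upper} is an improvement even for unit capacities, where the bound of~\cite{BF} for all vertices is $O(n^{3/2})$ if degrees are unrestricted. Theorem~\ref{th:lower} shows that the linear time bound of~\cite{ABFLR} for edges cannot be extended, in our model, to any unbounded range of integer capacities.

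\paragraph{Our approach}
We compute one max flow and show that all vitalities can be read from the distances between adjacent vertices of a triangulation $H$, obtained from the dual of the residual graph (Proposition~\ref{prop:H}).

We find these distances by combining tables of boundary distances for the interiors and exteriors of the pieces of a recursive decomposition, as in~\cite{FR,BSW,KS}. The main step merges two tables in time proportional to their size. A merge in time quadratic in the boundary plus linear in the number of edges of the piece is due to Najar and Zabokritskiy~\cite[Section~2.5]{NZ}, and we claim no priority for the quadratic bound. Since an exterior may contain almost the whole graph, we need a bound in terms of the boundary alone, for which we give a self-contained proof (Proposition~\ref{prop:glue}).

For the lower bound we build a network whose vitalities are, up to sign and known constants, the sums of the capacities along the consistent digital lines of Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS}. We prove that this linear map has linearly many polynomially large singular values (Proposition~\ref{prop:singular}). Then we apply Morgenstern's determinant argument~\cite{Morgenstern}, in a spectral form similar to Chazelle's~\cite{Chazelle}. For other families of digital lines, and without subtractions, a lower bound of the same order was proved by Khanipov~\cite{Khanipov}.

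\paragraph{Structure of the paper}
Section~\ref{sec:prelim} collects known facts on planar flows, and Section~\ref{sec:reduction} reduces vitality to distances. Section~\ref{sec:divide} describes the merge and the decomposition, which are used in Section~\ref{sec:computing} to prove Theorem~\ref{th:upper}. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}, which depends only on Section~\ref{sec:prelim}. Section~\ref{sec:conclusions} lists open problems.

\section{Max flow in planar graphs}\label{sec:prelim}

We regard each edge as a pair of opposite \emph{darts} $d$ and $\bar d$, with capacities $c(d),c(\bar d)\geq0$. The two capacities are equal for an undirected edge, and one of them is zero for an arc. Connectivity always refers to the underlying undirected graph. A \emph{flow} is a function $x$ on darts such that $x(\bar d)=-x(d)$, $x(d)\leq c(d)$, and the values on the darts leaving any vertex $v\neq s,t$ sum to zero. Its \emph{value} is the sum on the darts leaving $s$.

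The value $\MF$ is the minimum capacity of an $st$-cut $(S,T)$, that is, of the darts from $S\ni s$ to $T\ni t$. In a connected graph, some minimum cut has both sides connected. Indeed, we can move to $T$ the components of $S$ that miss $s$, and then move to $S$ the components of $T$ that miss $t$; this adds no dart to the cut.

Let $G$ be connected and embedded in the plane, and let $G^*$ be its dual. The dart $d^*$ goes from the face on the left of $d$ to the face on its right. We use two standard facts.

\begin{proposition}[see~\cite{Hassin,KNK,BK}]\label{prop:duality}
\leavevmode
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item A set of edges is the cut defined by a partition of $V(G)$ into two connected parts if and only if its dual is a simple cycle.
\item Let $x$ be a max flow, and give each dual dart the length $w(d^*)=c(d)-x(d)\geq0$. The max flows are exactly the functions
\[x_\varphi(d)=x(d)+\varphi(\mathrm{head}(d^*))-\varphi(\mathrm{tail}(d^*)),\]
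where $\varphi:V(G^*)\to\mathbb R$ is \emph{feasible}, that is, $\varphi(\mathrm{head}(d^*))-\varphi(\mathrm{tail}(d^*))\leq w(d^*)$ for all $d$.
\end{enumerate}
\end{proposition}

\begin{theorem}[\cite{BK}]\label{th:BK}
A max flow in a directed planar graph can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\section{From vitality to distances}\label{sec:reduction}

We first replace each edge by a path of two edges with the same capacity and direction. The middle vertex has the vitality of the original edge, so it is enough to deal with vertices. Then we add edges of capacity zero, and vertices if necessary, until $G$ is a simple plane triangulation with at least four vertices. This takes $O(n)$ time and changes no vitality. Now $G$ and $G^*$ are simple and 3-connected.

\subsection{The spread of a flow at a vertex}

Fix $v\neq s,t$. Let $d_1,\ldots,d_k$ be the darts leaving $v$ in clockwise order, and let $d_i^*$ go from $g_{i-1}$ to $g_i$, where $g_0=g_k$. For a flow $x$ we set
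\[\psi_i(x)=x(d_1)+\dots+x(d_i),\qquad \sigma_v(x)=\max_{i,j}\{\psi_i(x)-\psi_j(x)\}.\]
We call $\sigma_v(x)$ the \emph{spread} of $x$ at $v$. Since $\psi_k(x)=0$, it is the largest absolute net flow on a cyclic interval of darts leaving $v$. The next lemma is a planar vertex analogue of the description of vital edges in terms of max flows in~\cite{BB}.

\begin{lemma}\label{lem:spread}
The vitality of $v$ is the minimum of $\sigma_v(x)$ over all max flows $x$.
\end{lemma}
\begin{proof}
A max flow of $G-v$ can be augmented to a max flow $x$ of $G$ along simple $st$ paths of total value $\vit(v)$. A simple path of value $p$ enters and leaves $v$ at most once, so it changes the net flow on an interval by at most $p$. Thus $\sigma_v(x)\leq\vit(v)$.

Conversely, let $x$ be any max flow. As $G-v$ is connected, it has a minimum cut $(S,T)$ with both sides connected. The neighbors of $v$ in $S$ form a cyclic interval: otherwise a cycle in $S\cup\{v\}$ would separate two vertices of $T$. The net flow out of $S$ is $\MF$. At most $\MF_v$ of it goes to $T$, and at most $\sigma_v(x)$ goes to $v$. Hence $\vit(v)\leq\sigma_v(x)$.
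\end{proof}

\subsection{Vitality vs.\ distances in $H$}

Fix a max flow $x$ and write $\psi_i=\psi_i(x)$. Let $\dist$ denote directed distance in $G^*$ with the lengths $w$ of Proposition~\ref{prop:duality}.

\begin{lemma}\label{lem:formula}
It holds that $\vit(v)=\max_{i,j}\{\psi_i-\psi_j-\dist(g_i,g_j)\}$.
\end{lemma}
\begin{proof}
Call the maximum $\mu$. For feasible $\varphi$ we have $\psi_i(x_\varphi)=\psi_i+\varphi(g_i)-\varphi(g_0)$ and $\varphi(g_j)-\varphi(g_i)\leq\dist(g_i,g_j)$. So every max flow has spread at least $\mu$.

The function $\varphi(g)=\min_i\{\mu-\psi_i+\dist(g_i,g)\}$ is feasible by the triangle inequality. It satisfies $0\leq\psi_j+\varphi(g_j)\leq\mu$ for all $j$: the first inequality follows from the definition of $\mu$, and the second by taking $i=j$. Thus $x_\varphi$ has spread at most $\mu$, and Lemma~\ref{lem:spread} applies.
\end{proof}

Let $C$ be the total capacity of all darts. We obtain $H$ from $G^*$ by placing a new vertex $z_v$ in the face of each $v\in V(G)$ and joining it to all vertices $g_i$ of that face. The dart $z_vg_i$ has length $C-\psi_i$ and the dart $g_iz_v$ has length $C+\psi_i$. For $v\in\{s,t\}$ both lengths are $C$. Thus $H$ is a simple triangulation of size $O(n)$ with nonnegative dart lengths.

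\begin{proposition}\label{prop:H}
For every $v\neq s,t$ it holds that $\vit(v)=\max_j\{C-\psi_j-\dist_H(z_v,g_j)\}$.
\end{proposition}
\begin{proof}
The lengths $w$ sum to $C$, so distances in $G^*$ are at most $C$. Since $|\psi_i-\psi_j|\leq C$ at every vertex, passing through a new vertex costs at least $C$. Hence the new vertices shorten no distance of $G^*$, and $\dist_H(z_v,g_j)=\min_i\{C-\psi_i+\dist(g_i,g_j)\}$. Now use Lemma~\ref{lem:formula}.
\end{proof}

\section{Dividing $H$ and gluing distance tables}\label{sec:divide}

Let $H$ be a simple plane triangulation with $N\geq4$ faces, called \emph{triangles}, in which every dart has a finite nonnegative length. Two triangles are adjacent if they share an edge. For a set $A$ of triangles, $\overline A$ is its complement, $H[A]$ is the graph formed by the edges of its triangles, and $\partial A$ is the set of edges between $A$ and $\overline A$. We put $b(A)=|\partial A|$.

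We call $A$ a \emph{disc} if $A$ and $\overline A$ are nonempty and connected. In that case $\partial A$ is a simple cycle. The \emph{table} $M_A$ of a disc lists this cycle and the distances in $H[A]$ between all ordered pairs of its vertices.

\subsection{Gluing two discs}

We write $\otimes$ for the min-plus product. A real matrix $P$ is \emph{Monge} if $P(i,j)+P(i',j')\leq P(i,j')+P(i',j)$ for $i<i'$ and $j<j'$.

\begin{theorem}[\cite{SMAWK}]\label{th:SMAWK}
The min-plus product of an $a\times b$ Monge matrix and an arbitrary real vector, on either side, can be computed in $O(a+b)$ time.
\end{theorem}

\begin{definition}
A \emph{configuration} consists of consecutive points $Z=(1,\ldots,p)$ on a circle, with $p$ even, two sets $I,O$ of points on the complementary arc, not necessarily disjoint, and a matrix $M$ with rows $Z\cup I$ and columns $Z\cup O$. The entries are real, except that those in $I\times O$ may be $+\infty$, and those in $Z\times Z$ are nonnegative. We require that
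\begin{equation}\label{eq:uncross}
M(u,v)+M(u',v')\geq M(u,v')+M(u',v)
\end{equation}
whenever the closed chords $uv$ and $u'v'$ meet and either $u,u'\in Z$ or $v,v'\in Z$.

The points $j$ and $p+1-j$ of $Z$ are \emph{twins}. The \emph{closure} $\widehat M$ is the $I\times O$ matrix in which $\widehat M(u,v)$ is the minimum of $M(u,v)$ and of all sums
\[M(u,a_1)+M(a'_1,a_2)+\dots+M(a'_l,v),\]
where $l\geq1$, $a_i\in Z$, and $a'_i$ is $a_i$ or its twin.
\end{definition}

So the closure gives the distances after twins are identified. To \emph{eliminate} the central twins $a=p/2$ and $a+1$, we delete these two points and replace $M$ by
\[M'(u,v)=\min\{M(u,v),f(u)+g(v)\},\]
where $f(u)=\min\{M(u,a),M(u,a+1)\}$ and $g(v)=\min\{M(a,v),M(a+1,v)\}$.

\begin{lemma}\label{lem:eliminate}
Eliminating the central twins gives a configuration with the same closure.
\end{lemma}
\begin{proof}
The closure is unchanged because terms with both indices in $\{a,a+1\}$ are nonnegative and can be dropped from a sum. We check~\eqref{eq:uncross} for $M'$. It is immediate if $M'(u,v)$ and $M'(u',v')$ are both attained by the first term of the minimum, or both by the second.

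Otherwise, say that $M'(u,v)=f(u)+g(v)$ and $M'(u',v')=M(u',v')$. The chord $u'v'$ meets $uv$, so it meets $ua$ or $av$. Suppose it meets $ua$. As no point lies between $a$ and $a+1$, it also meets the chord from $u$ to $a+1$. Then~\eqref{eq:uncross} for $M$ gives $f(u)+M(u',v')\geq M(u,v')+f(u')$, and it suffices to add $g(v)$. If it meets $av$, we get $g(v)+M(u',v')\geq g(v')+M(u',v)$ in the same way, and we add $f(u)$. In both cases one of the four points was replaced by a point of $Z$, so~\eqref{eq:uncross} was applicable.
\end{proof}

Next we replace $I$ and $O$ by only $p$ artificial points. For $j,l\in Z$ let
\[
W(j,l)=\begin{cases}M(1,l)-M(1,j)&\text{if } l\geq j,\\ M(p,l)-M(p,j)&\text{if } l\leq j,\end{cases}
\qquad
W'(l,j)=\begin{cases}M(l,1)-M(j,1)&\text{if } l\geq j,\\ M(l,p)-M(j,p)&\text{if } l\leq j.\end{cases}
\]
The \emph{reduction} $M_0$ of $M$ has points $1,\ldots,p,r_p,\ldots,r_1$ in this circular order, with $I_0=O_0=\{r_1,\ldots,r_p\}$. It agrees with $M$ on $Z\times Z$, and $M_0(r_j,l)=W(j,l)$, $M_0(l,r_j)=W'(l,j)$, $M_0(r_j,r_l)=+\infty$. Brackets denote submatrices.

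\begin{lemma}\label{lem:reduce}
The reduction is a configuration, and
\[\widehat M=\min\{M[I,O],\ M[I,Z]\otimes\widehat{M_0}\otimes M[Z,O]\}.\]
Moreover, $M[I,Z]$ and $M[Z,O]$ are Monge if $I$ and $O$ are ordered along the arc from $1$ to $p$ that contains them.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:uncross} is invariant under transposition, so we only treat $I$ and $W$. Fix $v<v'$ in $Z$ and let $D(u)=M(u,v')-M(u,v)$. Then~\eqref{eq:uncross} reads $D(u)\leq D(u')$. Hence $D$ is nondecreasing along the circular sequence $v',\ldots,p,I,1,\ldots,v$. This proves the Monge property. It also gives $D(p)\leq D(u)\leq D(1)$ for $u\in I$, which means that $M(u,l)\leq M(u,j)+W(j,l)$ for all $j,l\in Z$. Equality holds for $j=l$, so $M[I,Z]\otimes W=M[I,Z]$. Symmetrically, $W'\otimes M[Z,O]=M[Z,O]$. Substituting these identities in the first and last terms of the sums that define $\widehat M$ proves the formula.

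Now define $D$ on the new points by using $M_0$. The difference $W(j,l+1)-W(j,l)$ equals $M(p,l+1)-M(p,l)$ if $l<j$, and $M(1,l+1)-M(1,l)$ if $l\geq j$. The first value is at most the second, by the previous paragraph. Summing over $v\leq l<v'$ yields
\[D(p)=D(r_p)\leq D(r_{p-1})\leq\dots\leq D(r_1)=D(1).\]
So $D$ is nondecreasing along $v',\ldots,p,r_p,\ldots,r_1,1,\ldots,v$. If $uv$ meets $u'v'$ and one of $u,u'$ is new, then both belong to this sequence and $u$ does not come after $u'$. This proves~\eqref{eq:uncross} for $M_0$.
\end{proof}

\begin{lemma}\label{lem:closure}
The closure of a configuration can be computed in $O((p+|I|+|O|)^2)$ time.
\end{lemma}
\begin{proof}
In the formula of Lemma~\ref{lem:reduce} each of the two products has a Monge factor. By Theorem~\ref{th:SMAWK}, the cost is $O((p+|I|+|O|)^2)+t(p)$, where $t(p)$ is the time needed to close a reduction. Clearly $t(2)=O(1)$.

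To close a reduction with $p>2$, let $Z_1$ consist of the $2\lceil p/4\rceil$ central points of $Z$, and let $Z_2=Z\setminus Z_1$. Moving $Z_2$ into both $I_0$ and $O_0$ gives a configuration on $Z_1$. Its closure is the matrix obtained from $M_0$ by eliminating the twins of $Z_1$ from the center outwards. By Lemma~\ref{lem:eliminate}, this matrix is a configuration on $Z_2$ with closure $\widehat{M_0}$. Both configurations have $O(p)$ points, so
\[t(p)\leq t(2\lceil p/4\rceil)+t(2\lfloor p/4\rfloor)+O(p^2),\]
and $t(p)=O(p^2)$.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $A$ and $B$ be disjoint discs whose union is a disc. Given $M_A$ and $M_B$, the table $M_{A\cup B}$ can be computed in $O((b(A)+b(B))^2)$ time and space.
\end{proposition}
\begin{proof}
The sets $A$, $B$ and $\overline{A\cup B}$ are connected, and they are pairwise adjacent because their complements are connected. By planarity, $\partial A\cap\partial B$ is a path $z_0,\ldots,z_m$ with $m\geq1$. Since $\partial(A\cup B)$ is a simple cycle, $H[A]$ and $H[B]$ have no other common vertex.

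Take disjoint copies of $H[A]$ and $H[B]$ and identify only the two copies of $z_0$. In the resulting plane graph both boundary cycles lie on one face, and each distance between their vertices is an entry of a table or the sum of two entries. Following this face, place on a circle the points $Z=(z_m^A,\ldots,z_1^A,z_1^B,\ldots,z_m^B)$, and then a set $I=O$ with one point for each vertex of $\partial(A\cup B)$, starting with a second point for $z_m^B$. Let $M$ be the matrix of distances.

If two chords meet, then the corresponding shortest paths share a vertex, and exchanging their final parts proves~\eqref{eq:uncross}. Identifying twins restores $H[A\cup B]$, up to duplicated edges. Thus $\widehat M=M_{A\cup B}$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\subsection{A decomposition into connected pieces}

\begin{theorem}[\cite{Miller}]\label{th:Miller}
Consider a 2-connected plane graph with $m$ vertices and faces of bounded size. Let the faces have nonnegative weights, none above $2/3$ of the total. In $O(m)$ time one can find a simple cycle with $O(\sqrt m)$ edges having at most $2/3$ of the weight on each side.
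\end{theorem}

\begin{lemma}\label{lem:split}
Let $X$ be a connected set of triangles with weights in $[0,3]$ and total weight $\omega\geq12$. In $O(|X|)$ time we can split $X$ into two connected sets, each of weight at most $3\omega/4$, with $O(\sqrt{|X|})$ edges between them.
\end{lemma}
\begin{proof}
The adjacency graph of $X$ is simple and planar, with maximum degree three. If both sides of some bridge weigh at most $3\omega/4$, we are done. Otherwise each bridge has a light side, of weight less than $\omega/4$, and some 2-edge-connected component $B$ lies on the heavy side of all bridges. Move the weight of each part hanging from $B$ to the vertex where it is attached.

If $B$ were a single vertex, we would have $\omega<3+3\omega/4$, which is false. So, by the degree bound, $B$ is 2-connected and each of its vertices meets at most one bridge. Every vertex of $B$ now weighs at most $3+\omega/4\leq\omega/2$. Subdivide all edges of the dual of $B$. This gives a simple 2-connected plane graph with faces of size at most six, to which we apply Theorem~\ref{th:Miller}. By Proposition~\ref{prop:duality}(i), the cycle splits $B$ into two connected parts. Each hanging part goes with its attachment vertex.
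\end{proof}

We build a binary tree of connected sets of triangles, called \emph{pieces}. The root contains all triangles and the leaves are single triangles. The \emph{holes} of a piece $X$ are the components of $\overline X$. Every hole is adjacent to $X$, and therefore every hole is a disc.

If $1<|X|<12$, we split off one triangle whose removal leaves $X$ connected. Larger pieces are split by Lemma~\ref{lem:split}, alternating among three kinds of weights as in~\cite{KMS}. According to whether the depth of $X$ is $0$, $1$ or $2$ modulo $3$, we put one unit on every triangle, or one unit for every edge of $\partial X$ on its triangle in $X$, or one unit for every hole on some adjacent triangle of $X$. If the total is less than $12$, we use the first kind instead.

\begin{lemma}\label{lem:tree}
The tree can be built in $O(N\log N)$ time and $O(N)$ space, and it has these properties.
\begin{enumerate}[label=(\roman*)]\itemsep0em
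\item A piece $j$ levels below $X$ has at most $\max\{11,(3/4)^{\lfloor j/3\rfloor}|X|\}$ triangles.
\item Every piece has $O(1)$ holes.
\item Let $\mathrm{cost}(X)=b(X)^2+|X|$. For every $j$, the pieces $j$ levels below $X$ have total cost $O(\mathrm{cost}(X))$.
\item The pieces on a path from the root have total cost $O(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (i) follows from the first kind of weights. Let $X_1,X_2$ be the children of $X$. The holes of $X_1$ are the holes of $X$ not adjacent to $X_2$, and one further hole containing $X_2$. So the number $h$ of holes grows by at most one per level. At every third level it is either bounded by a constant or drops to at most $3h/4+1$. This gives (ii).

We have $b(X_i)=b_i+O(\sqrt{|X|})$, where $b_1+b_2=b(X)$. At depths $1$ modulo $3$, either $b(X)=O(1)$ or $b_1,b_2\leq\frac34b(X)$. Thus
\[\sqrt{b(X_1)^2+b(X_2)^2}\leq\kappa\, b(X)+O(\sqrt{|X|}),\]
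where $\kappa=0.8$ at those depths and $\kappa=1$ at the others. Let $B_j$ be the Euclidean norm of the values of $b$ on the pieces $j$ levels below $X$. These pieces are disjoint, so the triangle inequality gives $B_{j+1}\leq\kappa B_j+O(\sqrt{|X|})$. Hence $B_j=O(b(X)+\sqrt{|X|})$, which is (iii). Along a path from the root, the displayed inequality and (i) give $\sum b(X)=O(\sum\sqrt{|X|})=O(\sqrt N)$, which implies (iv).

During the construction we label each edge of $\partial X$ with its hole, so that a split takes $O(|X|)$ time. The tree has $O(\log N)$ levels and $2N-1$ nodes. At an inner node we only store which holes are adjacent to which child and how they correspond to the holes of the children.
\end{proof}

\section{Computing edge and vertex vitality}\label{sec:computing}

\begin{proposition}\label{prop:adjacent}
The values $\dist_H(u,v)$, for all darts $uv$ of $H$, can be computed in $O(N\log N)$ time and $O(N)$ space.
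\end{proposition}
\begin{proof}
If $X$ is a single triangle, then its only hole is $\overline X$, and $H[\overline X]=H$. So $M_{\overline X}$ contains the required distances for the sides of $X$. It is therefore enough to produce the tables of all holes.

Let $X$ have children $X_1,X_2$. A hole of $X$ is \emph{shared} if it is adjacent to both children, and \emph{private} to $X_i$ if it is adjacent only to $X_i$. Let $A_i$ be the union of $X_i$ and its private holes. Then the holes of $X_i$ are its private holes and $\overline{A_i}$. The union of $A_1$ with any family of shared holes is a disc, since its complement is the union of $A_2$ with the remaining shared holes. The same holds for $A_2$. All these discs have at most $b(X_1)+b(X_2)$ boundary edges. We define two procedures.

\medskip\noindent
$\bullet$ $\Out(X,Y)$, for a hole $Y$ of $X$, receives the tables of the other holes of $X$ and returns $M_{\overline Y}$. If $X$ is a triangle, this is immediate. If $Y$ is shared, it obtains $M_{A_i}=\Out(X_i,\overline{A_i})$ for $i=1,2$, glues the other shared holes to $A_1$ one at a time, and then glues $A_2$. If $Y$ is private, say to $X_1$, it obtains $M_{A_2}=\Out(X_2,\overline{A_2})$, glues all shared holes to $A_2$ to get $M_{\overline{A_1}}$, and returns $\Out(X_1,Y)$.

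\medskip\noindent
$\bullet$ $\All(X)$ receives the tables of all holes of $X$. If $X$ is a triangle, it reports the distances for its sides. Otherwise it obtains $M_{A_1}$ and $M_{A_2}$ by calling \Out, glues the shared holes to them to get $M_{\overline{A_2}}$ and $M_{\overline{A_1}}$, and calls $\All(X_1)$ and $\All(X_2)$.

\medskip
We call \All\ on the root, which has no holes. By Proposition~\ref{prop:glue} and Lemma~\ref{lem:tree}(ii), a call on $X$ uses $O(\mathrm{cost}(X))$ time and space, apart from its recursive calls. By Lemma~\ref{lem:tree}(iv), the stack takes $O(N)$ space. A call of \Out\ makes exactly one call on each child. By Lemma~\ref{lem:tree}(i) and (iii), its total time is $O(\mathrm{cost}(X)\log N)$.

It remains to avoid repeated work without storing all tables. The recurrence for $B_j$ in the proof of Lemma~\ref{lem:tree} gives $B_j=O(0.8^{j/3}b(X)+\sqrt{|X|})$. Hence the whole subtree of $X$ has cost $O(b(X)^2+|X|\log N)$. Choose $\ell=O(\log\log N)$ such that all pieces at depth $\ell$ have $O(N/\log N)$ triangles. The subtree of each such piece has cost $O(N)$. We use two rules.

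First, the results of \Out\ on pieces at depth $\ell$ are stored permanently. By Lemma~\ref{lem:tree}(ii) and (iii), they take $O(N)$ space, and computing each of them once takes $O(N\log N)$ time in total. Apart from this, the calls of \All\ at any one depth less than $\ell$, together with the calls of \Out\ that they make, take $O(N\ell)$ time. This adds $O(N\ell^2)=O(N\log N)$.

Second, while $\All(X)$ runs for a piece $X$ at depth $\ell$, we store all results of \Out\ below $X$, and we discard them when it returns. Its time and space are then proportional to the cost of the subtree of $X$. So the space is $O(N)$, and the time over all such $X$ is $O(N\log N)$.
\end{proof}

{
\renewcommand{\thetheorem}{\ref{th:upper}}
\begin{theorem}
Let $G$ be a directed or undirected planar graph with nonnegative capacities. The exact vitality of all edges and all vertices of $G$ can be computed in $O(n\log n)$ time and $O(n)$ space.
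\end{theorem}
\addtocounter{theorem}{-1}
}
\begin{proof}
Subdivide and triangulate $G$ as in Section~\ref{sec:reduction}, find a max flow by Theorem~\ref{th:BK}, and build $H$. Proposition~\ref{prop:adjacent} gives all distances that occur in Proposition~\ref{prop:H}. The vitality of each vertex, including those that represent original edges, then takes time proportional to its degree.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Subsection~\ref{sub:network} defines a matrix $\Lambda$ and a network whose vitalities encode multiplication by $\Lambda$. Subsection~\ref{sub:singular} bounds the singular values of $\Lambda$, and Subsection~\ref{sub:count} derives Theorem~\ref{th:lower}.

\subsection{Vitality vs.\ sums along digital lines}\label{sub:network}

Let $k=2^LK$, where $K\geq7$ is a constant fixed later. The \emph{ramp} has vertices $(p,y)$ with $0\leq p\leq k$ and $0\leq y\leq3k$; we call $y$ the height. \emph{Step} $p$, for $1\leq p\leq k$, consists of the \emph{flat} edges from $(p-1,y)$ to $(p,y)$ and the \emph{rising} edges from $(p-1,y)$ to $(p,y+1)$.

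We give the steps the \emph{ranks} $1,\ldots,k$. If $L=0$, step $p$ has rank $p$. Otherwise we rank the two halves recursively, and then rank $r$ becomes $2r-1$ in the first half and $2r$ in the second. For $0\leq j-i\leq k$, the \emph{line} from $i$ to $j$ is the path from $(0,i)$ to $(k,j)$ that rises exactly at the steps of rank at most $j-i$. It is the concatenation of a line of the first half and a line of the second half, which meet at height $\lceil(i+j)/2\rceil$.

Let $\Pi=\{(i,j): 1\leq i\leq2k,\ 0\leq j-i\leq k\}$. Let $\Lambda$ be the incidence matrix whose rows are the lines with $(i,j)\in\Pi$ and whose columns are the rising edges. It has $3k^2$ columns and at most $3k^2$ rows.

\begin{proposition}\label{prop:network}
There is an undirected planar graph with $O(k^2)$ vertices whose capacities depend on a vector $\xi\in\{0,\ldots,k-1\}^{3k^2}$ as follows.
\begin{enumerate}[label=(\roman*)]\itemsep0em
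\item Each capacity is an integer in $[1,4k^8]$, and is a constant or a constant plus one coordinate of $\xi$.
\item The value $\MF$ does not depend on $\xi$.
\item For each $(i,j)\in\Pi$ there are an edge $e_{ij}$ and a vertex $v_{ij}$ such that $\vit(e_{ij})+(\Lambda\xi)_{ij}$ and $\vit(v_{ij})+(\Lambda\xi)_{ij}$ do not depend on $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We draw the dual graph on a cylinder with coordinates time and height, where time is taken modulo $\tau=7k+2$. The ramp vertex $(p,y)$ is at time $p$ and height $y$. We add a \emph{grid} with vertices $[j,i]$, for $0\leq i,j\leq3k$, at time $4k+1+i-j$ and height $i+j$. Its edges go from $[j,i-1]$ to $[j,i]$ and from $[j,i]$ to $[j-1,i]$. Finally, for each $0\leq y\leq 3k$ we add two horizontal \emph{connectors}, from $(k,y)$ to $[y,0]$ and from $[0,y]$ to $(0,y)$. All edges are drawn straight and forward in time, and no two of them cross. Let $s$ be the face below the drawing and $t$ the face above it.

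The \emph{duration} of an edge is its advance in time, an integer between $1$ and $3k+1$. Its \emph{toll} is $0$ for flat edges and connectors, $k^5$ for grid edges, and $k^2r+\xi_e$ for a rising edge $e$ in the step of rank $r$. Its capacity is $k^7$ times its duration plus its toll. Our network is the dual of this drawing. Parallel edges, if any, are subdivided, which changes no vitality. Property (i) is clear.

By Section~\ref{sec:prelim}, $\MF$ is the least capacity of a simple cycle separating $s$ from $t$. Such a cycle winds once around the cylinder, so we orient it to advance by $\tau$ in total. Call it \emph{forward} if all its edges are traversed forward. Its total duration is $\tau$ if it is forward, and at least $\tau+2$ otherwise. The cycle at height $0$ has no toll, so $\MF=k^7\tau$, proving (ii).

A forward cycle pays a toll less than $k^5$ in the ramp and less than $(6k+1)k^5<k^7$ in total. Among the forward paths from $(0,i)$ to $(k,j)$ in the ramp, the line is the cheapest. Indeed, any other path has a larger sum of ranks, while $\xi$ contributes less than $k^2$ to the line.

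Let $e_{ij}$ be dual to the edge from $[j,i-1]$ to $[j,i]$. Deleting $e_{ij}$ makes this edge free. The other edges of a separating cycle have duration at least $\tau-1$, with equality exactly for forward cycles through the free edge. So an optimal cycle is of this kind. It enters the grid at some $[j',0]$ with $j'\geq j$, leaves it at some $[0,i']$ with $i'\geq i$, and pays for $i'+j'-1$ grid edges. One grid toll exceeds the whole ramp toll, so $(i',j')=(i,j)$, and in the ramp the cycle follows the line from $i$ to $j$. Thus $\MF_{e_{ij}}$ is a constant plus $(\Lambda\xi)_{ij}$.

Let $v_{ij}$ be the square face of the grid with earliest corner $[j,i-1]$ and latest corner $[j-1,i]$. Deleting $v_{ij}$ makes its four sides free. A simple separating cycle uses at most three of them, and three sides form a path that advances by $\pm1$. So the free edges advance by at most $2$, and the other edges have duration at least $\tau-2$. Equality holds exactly for forward cycles that use two sides, necessarily from $[j,i-1]$ to $[j-1,i]$. As before, the best of these follows the line from $i$ to $j$.
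\end{proof}

\subsection{Singular values of $\Lambda$}\label{sub:singular}

For finitely supported $f,g:\mathbb Z^2\to\mathbb C$, define
\[(f\star g)(i,j)=f(i,m)+g(m,j),\qquad m=\lceil(i+j)/2\rceil.\]
This is how the line sums of the two halves of a ramp combine. The two terms may cancel, so $\star$ need not increase the Euclidean norm. We construct instead an indefinite quadratic form that grows by a factor $\sqrt2$ at each level, in the spirit of the cone method for Lyapunov exponents~\cite{Wojtkowski}.

Let $\eta(d)=\sqrt d/(1+\sqrt d)$ for $0\leq d\leq3$, and $\eta(d)=\eta(3)(d/3)^{1/4}$ for $d\geq3$. This function is increasing and unbounded, and $\eta(d)/d^{1/4}$ is nonincreasing for $d\geq1$. For a small $\omega>0$, let $\nu$ be the function of period $\pi/\omega$ such that
\[\nu(\theta)=30\,\theta(1-\theta)+\sqrt{\min\{\theta,1-\theta\}}\qquad\text{for }0\leq\theta\leq1,\]
and $\nu(\theta)=\eta(d)$ if $\theta$ has distance $d>0$ from $[0,1]+(\pi/\omega)\mathbb Z$. Put
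\[J(\alpha)=\sin\alpha\,\sin(\omega-\alpha),\qquad q_\omega(\alpha)=J(\alpha)/\nu(\alpha/\omega),\]
with $q_\omega=0$ at the zeros of $J$. Then $q_\omega(\alpha)$ is jointly continuous and has period $\pi$ in $\alpha$. It is positive on $(0,\omega)$ and negative on $(\omega,\pi)$. Moreover $q_\omega\leq1$ and $q_\omega(\omega-\alpha)=q_\omega(\alpha)$.

\begin{lemma}\label{lem:pointwise}
Let $\omega$ be sufficiently small, $q=q_\omega$, $|\alpha-\omega/2|\leq\pi/4$ and $\beta=\omega-\alpha$. For all $u,v\in\mathbb C$,
\[2q(\alpha)|u\cos\alpha+v\cos\beta|^2+2q(\alpha+\tfrac\pi2)|u\sin\alpha+v\sin\beta|^2\geq\sqrt2\big(q(2\alpha)|u|^2+q(\alpha-\beta)|v|^2\big).\]
\end{lemma}
\begin{proof}
Let $\theta=\alpha/\omega$ and $D=\pi/(4\omega)-1/2$. The statement is invariant under exchanging $(\alpha,u)$ with $(\beta,v)$. By this and by continuity, we may assume that $-D\leq\theta<1/2$ and $\theta\neq0$.

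Let $J_0,J_1,J_f,J_g$ be the values of $J$ at $\alpha$, $\alpha+\pi/2$, $2\alpha$, $\alpha-\beta$. They are nonzero, and
\[J_0=\sin\alpha\sin\beta,\quad J_1=-\cos\alpha\cos\beta,\quad J_f=\sin2\alpha\sin(\beta-\alpha),\quad J_g=-\sin2\beta\sin(\beta-\alpha).\]
The corresponding values of $\nu$ are $\nu_0=\nu(\theta)$, $\nu_1=\nu(\theta+\frac{\pi}{2\omega})$, $\nu_f=\nu(2\theta)$ and $\nu_g=\nu(2\theta-1)$. Note that $J_1<0$ and $\nu_1\geq\eta(D)$. Define
\[R=\sqrt2\begin{pmatrix}\cos\alpha&\cos\beta\\ \sin\alpha&\sin\beta\end{pmatrix},\qquad
P=R\,\diag\Big(\frac{\nu_f}{J_f},\frac{\nu_g}{J_g}\Big)R^{\mathsf T},\qquad
P'=\sqrt2\,\diag\Big(\frac{\nu_0}{J_0},\frac{\nu_1}{J_1}\Big).\]
Let $\Delta=\nu_f-\nu_g$ and $r=\sin\alpha\cos\beta/\sin(\beta-\alpha)$, so that $1+r=\cos\alpha\sin\beta/\sin(\beta-\alpha)$. Multiplying out gives
\begin{equation}\label{eq:P}
P_{11}=\frac{\nu_f+r\Delta}{J_0},\qquad P_{22}=\frac{\nu_g-r\Delta}{J_1},\qquad P_{12}=\frac{\Delta}{\sin(\beta-\alpha)}.
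\end{equation}
The same computation with $1$ in place of $\nu_f$ and $\nu_g$ gives
\begin{equation}\label{eq:J}
R\,\diag(1/J_f,1/J_g)\,R^{\mathsf T}=\diag(1/J_0,1/J_1).
\end{equation}

It suffices to prove $P\succeq P'$, that is, that $P-P'$ is positive semidefinite. Indeed, by~\eqref{eq:J}, $P$ and $P'$ are invertible and have the same inertia. If $P\succeq P'$, the ordered eigenvalues are nondecreasing along the segment from $P'$ to $P$, so none of them vanishes. At a point $S$ of this segment the inverse has derivative $-S^{-1}(P-P')S^{-1}\preceq0$. Hence $R^{\mathsf T}P'^{-1}R\succeq R^{\mathsf T}P^{-1}R$, which is the statement.

\medskip\noindent
$\bullet$ Case $\theta=-d\leq-1$. All four values of $J$ are negative. With $\mu=\sqrt2\,\eta(d)$ we have $\nu_f,\nu_g\leq\eta(3d)\leq3^{1/4}\eta(d)\leq\mu$ and $\sqrt2\nu_0,\sqrt2\nu_1\geq\mu$. By~\eqref{eq:J}, $P\succeq\mu\,\diag(1/J_0,1/J_1)\succeq P'$.

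\medskip
For $-1<\theta<1/2$, put $Y=\nu_f+r\Delta-\sqrt2\nu_0$ and $X=\sqrt2\nu_1-\nu_g+r\Delta$. By~\eqref{eq:P}, the diagonal entries of $P-P'$ are $Y/J_0$ and $X/|J_1|$, and $J_0$ has the sign of $\theta$. So $P\succeq P'$ provided that $Y$ has the sign of $\theta$, $X>0$, and
\[|Y|\,X\geq|r(1+r)|\Delta^2.\]
We show below that, for small $\omega$ and with absolute constants,
\begin{equation}\label{eq:three}
Y/\theta\geq1/200,\qquad r\Delta=O(1),\qquad |r(1+r)|\Delta^2=O(|\theta|).
\end{equation}
This is enough, because then $X\geq\sqrt2\,\eta(D)-O(1)$ tends to infinity as $\omega\to0$. We use that $r=\frac{\theta}{1-2\theta}(1+O(\omega^2))$ uniformly in this range.

\medskip\noindent
$\bullet$ Case $\theta=-d\in(-1,0)$. Let $Z=(1+\sqrt d)(1+\sqrt{2d})<5$. Then $\sqrt2\,\eta(d)-\eta(2d)=(2-\sqrt2)d/Z$, and
\[|\Delta|=\eta(2d+1)-\eta(2d)=\frac{1}{(\sqrt{2d+1}+\sqrt{2d})(1+\sqrt{2d})(1+\sqrt{2d+1})}\leq\frac1{2Z}.\]
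As $|r|\leq1.1\,d$, we get $-Y\geq(2-\sqrt2-0.55)d/Z\geq d/200$. The other two estimates in~\eqref{eq:three} follow from $|r|\leq1.1\,d$ and $|\Delta|\leq1$.

\medskip\noindent
$\bullet$ Case $0<\theta<1/2$. Let $a=\sqrt{\min\{2\theta,1-2\theta\}}$. Then $\Delta=60\,\theta(1-2\theta)+\Delta_0$, where $\Delta_0=a-\eta(1-2\theta)$. We have
\[|\Delta_0|\leq2(1-2\theta)\qquad\text{and}\qquad a-\sqrt{2\theta}\geq-4\theta.\]
For $\theta\leq1/4$ this holds because $|\Delta_0|\leq1$ and $a=\sqrt{2\theta}$. For $\theta\geq1/4$ it holds because $0\leq\sqrt d-\eta(d)\leq d$ on $[0,1]$ and $\sqrt{2\theta}\leq1$. In particular $\Delta=O(1-2\theta)$, which gives the last two estimates in~\eqref{eq:three}. Finally,
\begin{align*}
Y&=30(2-\sqrt2)\,\theta(1-\theta)+(a-\sqrt{2\theta})+\frac{\theta\Delta_0}{1-2\theta}+O(\omega^2\theta)\\
&\geq\big(15(2-\sqrt2)-6-O(\omega^2)\big)\theta\geq\theta.
\end{align*}
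\end{proof}

Let $\iota=\sqrt{-1}$. For finitely supported $f:\mathbb Z^2\to\mathbb C$ we define
\[\hat f(\beta,\alpha)=\sum_{i,j}f(i,j)e^{2\iota(\beta i+\alpha j)},\qquad Q_\omega(f)=\int_0^\pi q_\omega(\alpha)\,|\hat f(\omega-\alpha,\alpha)|^2\,d\alpha.\]
We use the same convention for the Fourier transform of functions on $\mathbb Z$.

\begin{lemma}\label{lem:growth}
For all sufficiently small $\omega$ and all $f,g$, it holds that $Q_\omega(f\star g)\geq\sqrt2\,(Q_\omega(f)+Q_\omega(g))$.
\end{lemma}
\begin{proof}
Let $F=f\star g$ and $\beta=\omega-\alpha$. Since $m=\lceil(i+j)/2\rceil$ means that $i+j\in\{2m,2m-1\}$,
\[\hat F(\beta,\alpha)=(1+e^{-2\iota\alpha})\hat f(\beta-\alpha,2\alpha)+(1+e^{-2\iota\beta})\hat g(2\beta,\alpha-\beta).\]
With $u=e^{-\iota\alpha}\hat f(\beta-\alpha,2\alpha)$ and $v=e^{-\iota\beta}\hat g(2\beta,\alpha-\beta)$, this gives
\[\hat F(\beta,\alpha)=2(u\cos\alpha+v\cos\beta),\qquad \hat F(\beta-\tfrac\pi2,\alpha+\tfrac\pi2)=2\iota(u\sin\alpha+v\sin\beta).\]
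Integrate Lemma~\ref{lem:pointwise} over $|\alpha-\omega/2|\leq\pi/4$. The left side gives $Q_\omega(F)/2$. Both $2\alpha$ and $\alpha-\beta=2\alpha-\omega$ cover a full period, so the right side gives $\sqrt2\,(Q_\omega(f)+Q_\omega(g))/2$.
\end{proof}

\begin{proposition}\label{prop:singular}
There are constants $K$ and $\varepsilon>0$ such that, for every $k=2^LK$, it holds that $\|\Lambda\xi\|\geq\varepsilon k^{1/4}\|\xi\|$ for all $\xi$ in a complex subspace of dimension at least $\varepsilon k^2$.
\end{proposition}
\begin{proof}
Fix $\omega_0$ in the interior of the range of Lemma~\ref{lem:growth}. Let $y(a)=e^{-\iota a\omega_0}$ for integers $0<a<K$, and $y(a)=0$ otherwise. Up to normalization, $|\hat y|^2$ is a Fej\'er kernel centered at $\omega_0/2$, where $q_{\omega_0}$ is positive. So we can fix $K\geq7$ with $\int_0^\pi q_{\omega_0}|\hat y|^2>0$. By continuity there are $\gamma>0$ and an interval $I$ around $\omega_0$, within the range of Lemma~\ref{lem:growth}, such that $\int_0^\pi q_\omega|\hat y|^2\geq\gamma$ for all $\omega\in I$.

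Let $\rho=|I|/\pi$. On the vectors $x$ supported on $\{k+1,\ldots,2k\}$, the Hermitian form $\frac1\pi\int_I|\hat x|^2$ has eigenvalues in $[0,1]$ and trace $\rho k$. Hence it is at least $\frac\rho2\|x\|^2$ on a subspace $U_0$ of dimension at least $\rho k/2$.

Divide the ramp into $2^L$ blocks of $K$ steps and choose $x_b\in U_0$ for each block $b$. In the $a$-th step of block $b$, give the rising edge from height $i+a-1$ to height $i+a$ the value $x_b(i)(y(a)-y(a-1))$. This defines $\xi$ as an injective linear function of the vectors $x_b$, with $\|\xi\|^2\leq4K\sum_b\|x_b\|^2$. The resulting subspace has dimension at least $\rho k^2/(2K)$.

Extend the ramp to all integer heights, with value zero on the new edges. By telescoping, the line of block $b$ from $i$ to $j$ has sum $f_b(i,j)=x_b(i)y(j-i)$. We use this formula to define $f_b$ on all of $\mathbb Z^2$, and we let $F$ be obtained from the $f_b$ by $L$ levels of the operation $\star$. By induction on $L$, $F$ vanishes unless $0<j-i<k$, and it gives the sums of $\xi$ along all lines of the ramp. A line with nonzero sum visits a height in $\{k+1,\ldots,2k\}$, so it belongs to $\Pi$. Thus $\|F\|=\|\Lambda\xi\|$.

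We have $\hat f_b(\omega-\alpha,\alpha)=\hat x_b(\omega)\hat y(\alpha)$. Parseval's identity, the bound $q_\omega\leq1$ and Lemma~\ref{lem:growth} now give
\[\pi^2\|F\|^2\geq\int_IQ_\omega(F)\,d\omega\geq2^{L/2}\sum_b\int_IQ_\omega(f_b)\,d\omega\geq2^{L/2}\gamma\sum_b\int_I|\hat x_b|^2\geq2^{L/2}\,\frac{\gamma\pi\rho}{8K}\,\|\xi\|^2.\]
Since $2^L=k/K$, the proposition follows.
\end{proof}

\subsection{Computational complexity of vitality}\label{sub:count}

We allow the algorithm more than the model requires. It may know the graph in advance, and only two kinds of operations are counted: comparing two available numbers, and forming $\alpha x+\beta y+\gamma$ from available numbers $x,y$, with real constants $|\alpha|,|\beta|\leq1$ and $\gamma$. Initially the available numbers are the capacities, and the outputs must be available numbers.

{
\renewcommand{\thetheorem}{\ref{th:lower}}
\begin{theorem}
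Let $n$ and $c$ be sufficiently large. Consider a comparison-addition algorithm that computes, within additive error $1$, the vitality of all edges of any undirected planar graph with at most $n$ vertices and integer capacities in $[1,c]$. It performs $\Omega(n\log\min\{n,c\})$ operations in the worst case. The same holds for the vitality of all vertices.
\end{theorem}
\addtocounter{theorem}{-1}
}
\begin{proof}
Take the largest $k=2^LK$ such that $4k^8\leq c$ and the network of Proposition~\ref{prop:network} has at most $n$ vertices. Then $\log k=\Theta(\log\min\{n,c\})$. Connect $\Theta(n/k^2)$ copies in series, identifying the sink of each with the source of the next, so that there are at most $n$ vertices. All copies have the same max flow, so the vitalities of the $e_{ij}$ and $v_{ij}$ are unchanged.

The capacities now depend on $\xi\in\{0,\ldots,k-1\}^m$, with $m=\Theta(n)$. Let $\Lambda_*$ be block diagonal, with one block $\Lambda$ for each copy. It has at most $m$ rows, and $\|\Lambda_*\xi\|\geq\varepsilon k^{1/4}\|\xi\|$ on a complex subspace $U$ of dimension at least $\varepsilon m/3$. We look only at the outputs for the edges $e_{ij}$, or only at those for the vertices $v_{ij}$. In both cases the exact answer is a constant vector minus $\Lambda_*\xi$.

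Suppose that the algorithm never uses more than $T$ operations. Some set $S$ of at least $k^m3^{-T}$ vectors $\xi$ gives the same outcomes in all comparisons. On $S$ the algorithm runs one fixed sequence of operations, so every available number is given by a fixed affine function of $\xi$. Write the output as a constant vector minus $\Lambda'\xi$.

Consider the matrix whose rows are the linear parts of the available numbers. Initially its rows are unit or zero vectors, so its minors have absolute value at most $1$. By linearity of the determinant in a row, an operation at most doubles this bound~\cite{Morgenstern}. So all minors of $\Lambda'$ have absolute value at most $2^T$.

Let $E=\Lambda_*-\Lambda'$. Let $V\subseteq\mathbb R^m$ be spanned by the right singular vectors of $E$ with singular value greater than $1$, and let $d=\dim V$.

\medskip\noindent
$\bullet$ Case $d\geq\varepsilon m/6$. Fix $\xi_0\in S$. For $\xi\in S$, the error guarantee gives $\|E(\xi-\xi_0)\|\leq2\sqrt m$. So the projections of $\xi-\xi_0$ on $V$ and $V^\perp$ have norms at most $2\sqrt m$ and $k\sqrt m$. The unit cubes centered at the points of $S$ therefore lie in a product of two balls, of radii $3\sqrt m$ in $V$ and $2k\sqrt m$ in $V^\perp$. In any dimension a ball of radius $\sqrt m$ has volume at most $e^{\pi m}$, because $e^{-\pi\|x\|^2}$ has integral $1$. Hence $k^m3^{-T}\leq2^{O(m)}k^{m-d}$.

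\medskip\noindent
$\bullet$ Case $d<\varepsilon m/6$. The intersection of $U$ with the complex span of $V^\perp$ has dimension $r\geq\varepsilon m/6$, and on it $\|\Lambda'\xi\|\geq(\varepsilon k^{1/4}-1)\|\xi\|$. So $\Lambda'$ has $r$ singular values at least $\varepsilon k^{1/4}-1$. By the Cauchy--Binet formula, the sum of the squares of its $r\times r$ minors is the $r$-th elementary symmetric function of its squared singular values. There are at most $4^m$ such minors. Hence $(\varepsilon k^{1/4}-1)^{2r}\leq4^m4^T$.

\medskip
In both cases $T=\Omega(m\log k)$, once $k$ exceeds a suitable constant.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

In the comparison-addition model, computing the vitality of all edges, or of all vertices, of a planar graph has complexity $\Theta(n\log n)$, whether the graph is directed or not, and linear space suffices. For directed graphs this matches the running time of the max flow algorithm of~\cite{BK}. For undirected graphs it separates vitality from max flow, in contrast with the case in which $s$ and $t$ share a face.

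Remark~\ref{rem:limits} leaves two questions. The first is whether multiplication, or word operations on integer capacities, allow $o(n\log n)$ time. The second is whether the term $\frac c\delta n$ in the edge bound of Theorem~\ref{th:BF} can be lowered to $n\log(2+\frac c\delta)$ for all $c/\delta\leq n$. Theorem~\ref{th:upper} achieves this when $c/\delta\geq n^{\Omega(1)}$, and Theorem~\ref{th:lower} excludes a better dependence on $c/\delta$.

\end{document}
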